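\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\e}{\varepsilon}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\nul}{\operatorname{null}}

\begin{document}
\title{A short proof of the Beurling-Pollard theorem\\ for operator synthesis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the Beurling-Pollard theorem for operator synthesis,
due to Shulman and Turowska. It rests on the Cauchy-Schwarz inequality and
dominated convergence. At the critical exponent the original argument uses
finiteness of a Hausdorff measure, and ours uses $\sigma$-finiteness. We show
by an example that a condition on the dimension alone is not enough there.
\end{abstract}

\section{Introduction.}

The theorem of Beurling and Pollard (see \cite{pollard,kahane}) says that a
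function in the Fourier algebra of the circle admits spectral synthesis if it
satisfies a H\"older condition of order $1/2$. Varopoulos \cite{var} found an
analogue for tensor algebras over tori. Operator synthesis, which goes back to
Arveson \cite{arv}, asks the corresponding question about operators between
$L_2$-spaces: does a function $F(x,y)$, acting as a Schur multiplier,
annihilate all operators supported in its null set?

Shulman and Turowska \cite[Theorem~1]{st}, extending their work \cite{sht2},
gave the following sufficient condition. The variable $x$ ranges over a compact
metric space $X$ of Hausdorff dimension $w$, and $F$ vanishes in this variable
to an order $\rho\geq w/2$. Their proof, the only one known to us, has three
parts. A measure-theoretic lemma makes certain projections of the null set
measurable. Finite rank approximation then shows that the image of the operator
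is of Hilbert-Schmidt class. Finally, a weak convergence argument places this
image both in the kernel and in the closure of the range of a normal operator
on that class.

In Section 2 we prove the theorem directly. We keep the finite rank
approximants of \cite{st} and the bound for their Hilbert-Schmidt norms. The
point is that, after multiplication by $F$, their kernels are concentrated on
the sets $\{0<|F|\leq C\e^\rho\}$, which decrease to the empty set. This makes
the last part of the original proof unnecessary, and Tonelli's theorem replaces
the first.

One case of the statement in \cite{st} needs a correction. The proof there
chooses arbitrarily fine coverings with $\sum(\diam\alpha_i)^w$ bounded. This
requires the Hausdorff measure ${\mathcal H}^w(X)$ to be finite, which does not
follow from $\dim X=w$. Our Theorem~\ref{main} covers every $X$ when
$\rho>w/2$, and every $X$ of $\sigma$-finite ${\mathcal H}^w$-measure when
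$\rho=w/2$. In Section 3 we show that for $\rho=w/2$ and arbitrary $X$ the
assertion is false. Section 4 records what this example gives for Varopoulos
algebras. The proof in Section 2 does not depend on these two sections.

\section{The Beurling-Pollard theorem for operators.}

We use the notation of \cite{st}. Let $(X,d)$ be a compact metric space, $Y$ a
compact space, and $\mu$, $\nu$ $\sigma$-finite regular Borel measures on them.
Put $H_1=L_2(X,\mu)$ and $H_2=L_2(Y,\nu)$. The operators of multiplication by
$\chi_\alpha$, $\alpha\subset X$, and by $\chi_\beta$, $\beta\subset Y$, are
denoted by $P(\alpha)$ and $Q(\beta)$. A set is {\it marginally null} if it lies
in $(X_1\times Y)\cup(X\times Y_1)$ with $\mu(X_1)=\nu(Y_1)=0$. An operator
$T\in B(H_1,H_2)$ is {\it supported} in $E\subset X\times Y$ if
$Q(\beta)TP(\alpha)=0$ for all measurable $\alpha$, $\beta$ such that
$(\alpha\times\beta)\cap E$ is marginally null. Such operators form the space
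${\mathfrak M}_{max}(E)$.

The algebra $V_\infty(X,Y)$ consists of the functions
$F(x,y)=\sum_n f_n(x)g_n(y)$ with $\sum_n\|f_n\|_\infty\|g_n\|_\infty<\infty$,
taken modulo marginally null sets. It acts on $B(H_1,H_2)$ by
$$\Delta_F(T)=F\cdot T=\sum_n M_{g_n}TM_{f_n},$$
where $M_f$ is multiplication by $f$. We need two properties of this action.
Both are evident for one term of the series and pass to the sum by absolute
convergence.
\begin{itemize}
\item If $S$ is an integral operator with kernel $k\in L_2(\mu\times\nu)$, then
$F\cdot S$ has kernel $Fk$.
\item $\Delta_F$ is continuous on bounded sets in the strong operator topology.
\end{itemize}

Let $\nul F$ be the zero set of $F$. One says that $F$ {\it admits operator
synthesis} if $\ker\Delta_F={\mathfrak M}_{max}(\nul F)$. The inclusion
$\ker\Delta_F\subset{\mathfrak M}_{max}(\nul F)$ is true for every
$F\in V_\infty(X,Y)$ \cite[Lemma~4.1]{sht2}; we use it only for the last
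sentence of the theorem.

For $E\subset X\times Y$ write $E^y=\{x:(x,y)\in E\}$, and put
$d(x,\emptyset)=\infty$.

\begin{theorem}\label{main}
Let $\rho>0$. Suppose that $X$ is covered, up to a $\mu$-null set, by countably
many Borel sets of finite ${\mathcal H}^{2\rho}$-measure; this is always so if
$\rho>\frac12\dim X$. Let $E\subset X\times Y$ and $F\in V_\infty(X,Y)$ satisfy
\begin{equation}\label{cond}
|F(x,y)|\leq C\,d(x,E^y)^\rho
\end{equation}
outside a marginally null set. Then
${\mathfrak M}_{max}(E)\subset\ker\Delta_F$. In particular, $F$ admits operator
synthesis if (\ref{cond}) holds for $E=\nul F$.
\end{theorem}

\begin{proof}
Let $T$ be supported in $E$. Since $(F\cdot T)P(A)=F\cdot(TP(A))$, it is enough
to prove that $F\cdot(TP(A))=0$ for each Borel set $A$ with $\mu(A)<\infty$ and
$K:={\mathcal H}^{2\rho}(A)+1<\infty$.

Given $\e>0$, split $A$ into countably many Borel sets $\alpha_i$ whose
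diameters $r_i$ satisfy $r_i\leq\e$ and $\sum r_i^{2\rho}\leq K$. Keep finitely
many of them, all of positive measure, omitting a part of $A$ of measure less
than $\e$. Let $P_\e$ be the projection onto the span of the corresponding unit
vectors $e_i=\mu(\alpha_i)^{-1/2}\chi_{\alpha_i}$. Then $P_\e\to P(A)$
strongly, as one sees on continuous functions, and $TP_\e$ has the kernel
$$k_\e(x,y)=\sum_i e_i(x)\,(Te_i)(y).$$

Let $\beta_i$ be the set of those $y$ for which $|F(\cdot,y)|>Cr_i^\rho$ on a
subset of $\alpha_i$ of positive measure. It is measurable by Tonelli's
theorem. By (\ref{cond}), for almost every $y\in\beta_i$ some point of
$\alpha_i$ lies at a distance greater than $r_i$ from $E^y$, so that $E^y$
misses $\alpha_i$. Hence $Q(\beta_i)TP(\alpha_i)=0$, and $Te_i$ vanishes almost
everywhere on $\beta_i$. Thus at almost every point of $\alpha_i\times Y$ either
$k_\e=0$ or $|F|\leq Cr_i^\rho$. It follows that
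\begin{equation}\label{hs}
\|Fk_\e\|_{L_2}^2\leq C^2\sum_i r_i^{2\rho}\|Te_i\|^2\leq C^2K\|T\|^2,
\end{equation}
and that $Fk_\e$ vanishes almost everywhere outside
$Z_\e=\{0<|F|\leq C\e^\rho\}$. So for $u\in H_1$, $v\in H_2$ the Cauchy-Schwarz
inequality gives
$$\bigl|\bigl((F\cdot(TP_\e))u,v\bigr)\bigr|\leq CK^{1/2}\|T\|
\left(\iint_{Z_\e}|u(x)v(y)|^2\,d\mu\,d\nu\right)^{1/2}.$$
As $\e\to0$ the sets $Z_\e$ decrease to the empty set, and the right-hand side
tends to zero. The left-hand side tends to $|((F\cdot(TP(A)))u,v)|$. Therefore
$F\cdot(TP(A))=0$.
\end{proof}

\begin{remark}\rm
The operators $TP_\e$ and the bound (\ref{hs}) come from \cite{st}. Applying
the Cauchy-Schwarz inequality on a shrinking set from which the zeros of the
function have been removed is the classical device for reaching the exponent
$1/2$ on the circle (see \cite{kahane}). It is also used in
\cite[Section~5]{st} for weighted Fourier algebras on tori. What we add is that
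the device works for operators too, once all the sets involved are defined
through $F$ instead of $E$. For the same reason the assumption of \cite{st}
that $E$ is pseudo-closed is not needed.
\end{remark}

\section{The critical exponent.}

For tori, Varopoulos showed that the exponent cannot be lowered below half the
dimension (see \cite{var} and \cite[Remark~1]{st}). We now show that on a
general space synthesis can fail at exactly half the dimension.

Let $V(X,Y)=C(X)\hat\otimes C(Y)\subset V_\infty(X,Y)$ be the Varopoulos
algebra. When $\mu$ and $\nu$ are probability measures, put
$\langle T,\Psi\rangle=((\Psi\cdot T)1,1)$. This is a bounded functional of
$\Psi\in V(X,Y)$, equal to $\iint k\Psi\,d\mu\,d\nu$ if $T$ has kernel $k$.
Below we identify bounded kernels with the operators they define.

\begin{theorem}\label{example}
For each $w>0$ there are a compact metric space $X$ of Hausdorff dimension $w$,
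a compact metrizable space $Y$, probability measures $\mu$, $\nu$, a closed set
$E\subset X\times Y$ and a function $F\in V(X,Y)$ vanishing on $E$, such that
\begin{equation}\label{holder}
|F(x,y)-F(x',y)|\leq C\,d(x,x')^{w/2}
\end{equation}
and $\langle T,F\rangle\neq0$ for some $T\in{\mathfrak M}_{max}(E)$. Thus
(\ref{cond}) holds with $\rho=w/2$, both for $E$ and for $\nul F$, but
$F\cdot T\neq0$.
\end{theorem}

\begin{proof}
Let $\lambda\in(-0.7,-0.6)$ be the real root of $1+\lambda+\lambda^3=0$, and
$\theta=|\lambda|$. Put $m_0=0$ and
$m_i=\lceil 2i\log_2(1/\theta)+i^{1/3}\rceil$ for $i\geq1$. This sequence is
strictly increasing, and
\begin{equation}\label{mi}
2^{i^{1/3}}\leq\theta^{2i}2^{m_i}\leq2\cdot2^{i^{1/3}}.
\end{equation}

{\it The spaces.} Let $X=\{0,1\}^{\mathbb N}$ with the uniform product measure
$\mu$. For $x\neq x'$ put $d(x,x')=\theta^{2i/w}$, where $i$ is the least index
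such that $x$ and $x'$ differ within the first $m_i$ digits. The $2^{m_i}$
cylinders of length $m_i$ have diameter $\theta^{2(i+1)/w}$, so $\dim X\leq w$
by (\ref{mi}). A set of diameter $r=\theta^{2i/w}$ lies in a cylinder of
measure $2^{-m_{i-1}}\leq\theta^{-2}r^w$. Hence $\dim X=w$.

Let $\pi_i(x)$ be the word formed by the first $m_i$ digits of $x$, with the
digits in positions $l^2$, $l\equiv i\pmod4$, deleted. At least $\sqrt i/4-1$
digits are deleted. So, by (\ref{mi}), the cardinality $N_i$ of the range
$\Omega_i$ of $\pi_i$ satisfies
\begin{equation}\label{sum}
\sum_i\theta^iN_i^{1/2}\leq2\sum_i2^{\,i^{1/3}/2-\sqrt i/8}<\infty.
\end{equation}
Put $I_j=\{j,j+1,j+3\}$, $j\geq1$. For two different indices $i,i'\in I_j$ the
deleted positions are disjoint, so $\pi_i(x)$ and $\pi_{i'}(x)$ together
determine the first $m_j$ digits of $x$.

Let $Y=\prod_{i\geq1}\{0,1\}^{\Omega_i}$. Define $\nu$ by making the coordinates
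$y_{i,c}$, $c\in\Omega_i$, independent and equal to $1$ with probability
$p_i=(i+1)^{-2}$. Note that $\prod_i(1-p_i)=1/2$.

{\it The function.} Put
$$\psi_i(x,y)=y_{i,\pi_i(x)},\qquad F=\sum_{i\geq1}\lambda^i\psi_i,\qquad
S(x,y)=\{i:\psi_i(x,y)=1\},$$
and let $E$ be the set where $S(x,y)$ is one of $\emptyset,I_1,I_2,\ldots$ It is
closed, and $F=0$ on $E$ by the choice of $\lambda$. If
$d(x,x')=\theta^{2i/w}$, then $\psi_l(x,y)=\psi_l(x',y)$ for $l<i$. This gives
(\ref{holder}) with $C=(1-\theta)^{-1}$.

To see that $F\in V(X,Y)$ we use Littlewood's averaging over independent random
signs $\sigma_c$, $c\in\Omega_i$. By symmetry,
$$\gamma_i\,(2\psi_i(x,y)-1)={\mathbb E}\Bigl[\sigma_{\pi_i(x)}
\operatorname{sgn}\sum_c\sigma_c(2y_{i,c}-1)\Bigr],\qquad
\gamma_i=N_i^{-1}\,{\mathbb E}\Bigl|\sum_c\sigma_c\Bigr|.$$
The expectation on the right of the first equality has norm at most $1$ in
$V(X,Y)$, and $\gamma_i\geq(3N_i)^{-1/2}$ by Khintchine's inequality. Hence
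$\|\psi_i\|_V\leq2N_i^{1/2}$, and by (\ref{sum}) the series for $F$ converges in
$V(X,Y)$.

{\it The operator.} Put $a_i=\psi_i/p_i$ and $b_i=(1-\psi_i)/(1-p_i)$. For fixed
$x$, the $\psi_i$ are independent and $a_i$, $b_i$ have mean $1$. For finite
sets $I,J\subset{\mathbb N}$ define bounded kernels
$$k_I=\prod_{i\in I}a_i\prod_{i\notin I}b_i,\qquad
D_J=\prod_{i\in J}(a_i-b_i)\prod_{i\notin J}b_i.$$
Then $k_I$ vanishes unless $S(x,y)=I$, and $k_I=\sum_{J\subset I}D_J$.

Let $J\subset I_j$, $|J|\geq2$. If $x$ and $x'$ lie in different cylinders of
length $m_j$, then $\pi_i(x)\neq\pi_i(x')$ for some $i\in J$. Integrating first
in $y_{i,\pi_i(x)}$, we get $\int D_J(x,y)D_J(x',y)\,d\nu(y)=0$. So the
restrictions of $D_J$ to these cylinders have orthogonal ranges, and
$$\|D_J\|\leq2^{-m_j/2}\sup|D_J|\leq2(j+4)^6\,2^{-m_j/2}.$$
Let $R_j$ be the sum of these four operators $D_J$. By (\ref{mi}),
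$\sum_j\theta^{-j}\|R_j\|<\infty$.

Now consider the kernels
$$T_n=\sum_{j=1}^n\lambda^{-j}(k_{I_j}-k_\emptyset)
=\sum_{j=1}^n\lambda^{-j}\Bigl(R_j+\sum_{i\in I_j}D_{\{i\}}\Bigr),\qquad n\geq3,$$
which vanish outside $E$. For $4\leq i\leq n$ the coefficient of $D_{\{i\}}$ in
the last expression is $\lambda^{-i}(1+\lambda+\lambda^3)=0$. For $i=1,2,3$ the
coefficients are
$$c_1=\lambda^{-1},\qquad c_2=\lambda^{-2}(1+\lambda),\qquad
c_3=\lambda^{-3}(1+\lambda).$$
Define the bounded operator
$$T=\sum_{j=1}^\infty\lambda^{-j}R_j+\sum_{i=1}^3c_iD_{\{i\}}.$$
Up to a term tending to zero in norm, $T_n-T$ is a linear combination of the
$D_{\{i\}}$ with $n<i\leq n+3$. If $v\in H_2$ depends on finitely many
coordinates, then $D_{\{i\}}^*v=0$ for large $i$, because $a_i-b_i$ has mean
zero. Hence $(T_nu,v)\to(Tu,v)$ for all such $v$ and all $u\in H_1$.

It follows that $Q(\beta)TP(\alpha)=0$ for every clopen rectangle
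$\alpha\times\beta$ disjoint from $E$. Every compact rectangle disjoint from $E$
lies in such a clopen one. By inner regularity of $\mu$ and $\nu$, the operator
$T$ is supported in $E$.

Finally, integration in $y$ shows that $\langle D_J,\psi_i\rangle$ equals $1$ if
$J=\{i\}$ and $0$ otherwise. Therefore
$$\langle T,F\rangle=\sum_{i=1}^3\lambda^ic_i=3+2\lambda\neq0.\qedhere$$
\end{proof}

\begin{remark}\rm
The statement in \cite{st} formally allows $w=\rho=0$. Then (\ref{cond}) says at
most that $F$ is bounded and vanishes on $E$. The same example, with
$d(x,x')=e^{-i^2}$, shows that this is not enough either.
\end{remark}

\section{Consequences for Varopoulos algebras.}

For a closed set $E\subset X\times Y$, let $J_V(E)$ be the closure in $V(X,Y)$
of the functions vanishing near $E$. The set is {\it synthetic} if $J_V(E)$
contains all functions of $V(X,Y)$ that vanish on $E$.

\begin{cor}\label{varcor}
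In the example of Theorem~\ref{example}, $F\notin J_V(E)$. So the case
$\rho=w/2$ of \cite[Theorem~2]{st}, the version for Varopoulos algebras, also
needs a hypothesis beyond $\dim X=w$.
\end{cor}

\begin{proof}
A function $\Psi\in V(X,Y)$ vanishing near $E$ is supported in a finite disjoint
union of clopen rectangles that miss $E$. Hence $\langle T,\Psi\rangle=0$,
whereas $\langle T,F\rangle\neq0$.
\end{proof}

The results of \cite{st} on tori are not affected, since
${\mathcal H}^n({\mathbb T}^n)<\infty$.

\begin{remark}\rm
The example has a by-product: the non-synthetic set $E$ is a union of four
synthetic sets. For $r=0,1,2,3$ let ${\mathcal I}_r$ consist of $\emptyset$ and
the $I_j$ with $j\equiv r\pmod4$, and let $E_r=\{S\in{\mathcal I}_r\}$. If
$n\equiv r-1\pmod4$, each member of ${\mathcal I}_r$ lies in $[1,n]$ or misses
it. So the closed set $E_r$ is contained in the clopen set
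$W_n=\{S\cap[1,n]\in{\mathcal I}_r\}$. We now truncate, as in Herz's treatment
of the Cantor set \cite{herz}. Let $G\in V(X,Y)$ vanish on $E_r$, and put
$G_n(x,y)=G(x,y^{(n)})$, where $y^{(n)}$ is $y$ with all $y_{i,c}$, $i>n$,
replaced by $0$. Then $G_n$ vanishes on $W_n$. Also $G_n\to G$ in $V(X,Y)$,
since the maps $G\mapsto G_n$ are contractions and the convergence is clear for
elementary tensors. Thus each $E_r$ is synthetic. For failures of the union
property in other regular Banach algebras, see Atzmon \cite{atzmon}.
\end{remark}

\end{document}
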